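\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{indentfirst}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\lng}{\langle}
\newcommand{\rng}{\rangle}
\newcommand{\Ln}{\mathrm{Ln}\,}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{An elementary proof of the criterion of quasi-infinite divisibility for discrete multivariate laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alexeev and Khartov proved that a discrete law on $\R^d$ is quasi-infinitely divisible exactly when the modulus of its characteristic function has a positive infimum. We give a short self-contained proof of this criterion and of the accompanying L\'evy type representation. It works with increments of the logarithm of the characteristic function and treats all supports and dimensions at once. The Cram\'er--Wold devices for discrete laws follow in a few lines.
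\end{abstract}

\section{Introduction}

Consider a probability law on $\R^d$ with distribution function $F$ and characteristic function $f$. It is \textit{infinitely divisible} if it has convolution roots of all orders among probability laws. By the L\'evy--Khintchine theorem \cite[Theorem 8.1]{Sato}, this happens precisely when $f=e^{\Psi}$ with
\begin{equation}\label{LK}
\Psi(t)= i\lng t,\gamma\rng-\tfrac12\lng t,Qt\rng+\int_{\R^d}\Bigl(e^{i\lng t,x\rng}-1-\tfrac{i\lng t,x\rng}{1+|x|^2}\Bigr)\nu(dx),\quad t\in\R^d.
\end{equation}
Here $\gamma\in\R^d$, the matrix $Q$ is symmetric and nonnegative definite, and the measure $\nu\geqslant0$ on $\R^d\setminus\{0\}$ integrates $\min\{|x|^2,1\}$. The law determines $\gamma$, $Q$ and $\nu$.

One calls $F$ \textit{quasi-infinitely divisible} if $f=f_1/f_2$, where $f_1$ and $f_2$ are characteristic functions of infinitely divisible laws. The systematic study of this class began with Lindner, Pan and Sato \cite{LPS} for $d=1$ and with Berger, Kutlu and Lindner \cite{BKL} for general $d$. Its members on the integer lattice were described in \cite{LPS} for $d=1$ and by Berger and Lindner \cite{BL} for all $d$.

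\begin{Theorem}\label{th_lattice}
A law on $\Z^d$ is quasi-infinitely divisible exactly when its characteristic function has no zeros.
\end{Theorem}

For an arbitrary discrete law the right condition is $\inf|f|>0$. On the line, its sufficiency is due to Alexeev and Khartov \cite{AK1} and its necessity to Khartov \cite{Kh1}. The criterion on $\R^d$ is the main theorem of Alexeev and Khartov \cite{AK}. It has since been used, and extended to series with coefficients in a Banach algebra, in the description of invertible measures on $\R^d$ \cite{BL2}.

In \cite{AK}, sufficiency is proved in three stages. Lattice supports are taken from \cite{BL}, which relies on the Wiener--L\'evy theorem. Finite supports are lifted to a lattice by a choice of bases and Kronecker's theorem. Countable supports are reached by approximation, using the Wiener--L\'evy theorem and Parseval's identity for almost periodic functions. For $d=1$, Berger and Kutlu \cite{BK} have a shorter deduction, which does not locate the shift or the frequencies in the representation. It rests on three substantial results on almost periodic functions: Bohr's theorem on the argument, the approximation theorem, and the Wiener--L\'evy theorem, which is derived there from \cite{BalKr}. Necessity is proved in \cite{AK}, and for univariate laws with an atom in \cite{Kh2}, by contradiction, through uniform limits of subsequences of translates.

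The aim of this note is a proof that needs none of these results, and does not use Theorem~\ref{th_lattice} either. We quote only the L\'evy--Khintchine theorem and the existence of a continuous logarithm. The idea is that the logarithmic series, although it may diverge for $f$, converges for $f(\cdot+s)/f$ when $s$ is an almost period of $f$. Every vector is a sum of a fixed number of almost periods. Hence all increments of the logarithm of $f$ have absolutely convergent Fourier series, with a common bound for their nonconstant parts, and averaging over $s$ gives the representation. The same almost periods reduce necessity to one inequality.

Section 2 states the criterion and the Cram\'er--Wold devices. Section 3 states the auxiliary facts and names the earlier ideas behind them. Section 4 contains all proofs.

\section{Main results}

From now on $F$ is discrete. Let $X\subset\R^d$ be the set of its atoms and let $p_x>0$ be their masses, so that
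\[
f(t)=\sum_{x\in X}p_xe^{i\lng t,x\rng},\quad t\in\R^d.
\]
Let $G$ be the additive subgroup of $\R^d$ generated by $X$. It is at most countable.

\begin{Theorem}\label{th_main}
The following conditions are equivalent:
\begin{enumerate}
\item[$(a)$] $F$ is quasi-infinitely divisible;
\item[$(b)$] $\inf_{t\in\R^d}|f(t)|>0$;
\item[$(c)$] there are $\gamma\in G$ and real numbers $\lambda_u$, $u\in G\setminus\{0\}$, such that $\sum_u|\lambda_u|<\infty$ and
\begin{equation}\label{repr}
f(t)=\exp\biggl\{i\lng t,\gamma\rng+\sum_{u\in G\setminus\{0\}}\lambda_u\bigl(e^{i\lng t,u\rng}-1\bigr)\biggr\},\quad t\in\R^d.
\end{equation}
\end{enumerate}
\end{Theorem}

In \cite{AK} this theorem is stated with $G$ replaced by $\lng X\rng$, the product of the $d$ groups generated by the coordinate projections of $X$. Since $G\subset\lng X\rng$, that statement follows on putting $\lambda_u=0$ outside $G$. The inclusion can be strict, as for $X=\{(0,0),(1,1)\}$.

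We also recover the second result of \cite{AK}. For $c\in\R^d$, let $F_c$ be the univariate distribution function with characteristic function $\tau\mapsto f(\tau c)$. It corresponds to the image of our law under $x\mapsto\lng c,x\rng$.

\begin{Theorem}\label{th_CW}
If $F$ is $($quasi-$)$infinitely divisible, then so is every $F_c$. Conversely, $F$ is $($quasi-$)$infinitely divisible as soon as $F_c$ is so for one vector $c$ satisfying
\begin{equation}\label{generic}
\lng c,u\rng\ne0\quad\text{for all}\quad u\in G\setminus\{0\}.
\end{equation}
\end{Theorem}

Condition \eqref{generic} excludes at most countably many hyperplanes, so almost every $c$ satisfies it. Such directions are also the ones used in \cite{BL} and \cite{AK}.

\section{Tools}

Here $G$ may be any at most countable subgroup of $\R^d$. Put $e_u(t):=e^{i\lng t,u\rng}$, and let $W$ be the set of functions
\[
g=\sum_{u\in G}\hat g(u)e_u\quad\text{with}\quad \hat g(u)\in\CC,\quad \|g\|:=\sum_{u\in G}|\hat g(u)|<\infty.
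\]
Write $Mg:=\lim_{T\to\infty}(2T)^{-d}\int_{[-T,T]^d}g(t)\,dt$ for the mean value. Direct integration gives $Me_u=0$ for $u\ne0$, and termwise integration then gives $\hat g(u)=M(ge_{-u})$. So the coefficients of an absolutely convergent series with distinct frequencies are determined by its sum. In particular, $e_\gamma\in W$ only if $\gamma\in G$. We also get
\begin{equation}\label{coef}
|\hat g(u)|\leqslant\sup|g|\leqslant\|g\|.
\end{equation}
The space $W$ is a copy of $\ell^1(G)$ and so is complete. It is closed under complex conjugation and under multiplication, with $\|gh\|\leqslant\|g\|\,\|h\|$. Hence $e^g\in W$ whenever $g\in W$. Translation by $s$ multiplies $\hat g(u)$ by the unimodular number $e_u(s)$. For any function $g$ on $\R^d$ we write
\[
\Delta_sg(t):=g(t+s)-g(t).
\]

The first lemma is the standard fact that almost periods are plentiful.

\begin{Lemma}\label{lm_periods}
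Let $h\in W$, $\e>0$, and $E:=\{s\in\R^d:\|\Delta_sh\|\leqslant\e\}$. Then $\R^d=E+S$ for some finite set $S$. Moreover, there is $m\in\N$ such that every vector of $\R^d$ is a sum of $m$ elements of $E$.
\end{Lemma}

The second is Wiener's lemma for $W$. It is classical, but we prove it, so that no part of the difficulty is left to a citation. The proof combines Newman's splitting into a polynomial and a small remainder \cite{Newman} with a count of the frequencies of powers, as in Hulanicki's work on groups of polynomial growth \cite{Hul}.

\begin{Lemma}\label{lm_Wiener}
If $h\in W$ and $\inf|h|>0$, then $1/h\in W$.
\end{Lemma}

Every continuous $h\colon\R^d\to\CC\setminus\{0\}$ with $h(0)=1$ has exactly one continuous logarithm that vanishes at $0$ \cite[Lemma 7.6]{Sato}. We denote it by $\Ln h$. As in \cite{AK}, the representation is obtained for complex coefficients.

\begin{Theorem}\label{th_log}
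If $h\in W$, $h(0)=1$, and $\inf|h|>0$, then
\[
\Ln h(t)=i\lng t,\gamma\rng+\sum_{u\in G\setminus\{0\}}\lambda_u\bigl(e_u(t)-1\bigr),\quad t\in\R^d,
\]
with $\gamma\in G$, $\lambda_u\in\CC$, and $\sum_u|\lambda_u|<\infty$.
\end{Theorem}

Two old ideas lie behind its proof. Following a logarithm along almost periods comes from the proof of Bohr's theorem on the argument (see \cite[Ch.~3]{LZ}). Step \textbf{2)} below is an explicit case of the principle that a bounded cocycle is a coboundary (compare \cite{GH}). For the necessity part of Theorem~\ref{th_main} we borrow the quotient $f(r+s)f(r-s)/f(r)^2$ from Khartov \cite{Kh1}. In \cite{AK} and \cite{Kh2} its modulus is bounded from above. We bound it from below, and this removes the need for limits of translates.

\section{Proofs}

\noindent\textbf{Proof of Lemma \ref{lm_periods}.} Take a finite $Y\subset G$ with $\sum_{u\notin Y}|\hat h(u)|\leqslant\e/4$. The vectors $(\hat h(u)e_u(t))_{u\in Y}$, $t\in\R^d$, form a bounded, hence totally bounded, subset of $\CC^Y$. So there is a finite $S\subset\R^d$ such that each $t\in\R^d$ has some $s\in S$ with $\sum_{u\in Y}|\hat h(u)|\,|e_u(t)-e_u(s)|\leqslant\e/2$. Then
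\[
\|\Delta_{t-s}h\|=\sum_{u\in G}|\hat h(u)|\,|e_u(t)-e_u(s)|\leqslant\e,
\]
that is, $t-s\in E$. By dominated convergence, $\|\Delta_rh\|\to0$ as $r\to0$. Hence there is $n\in\N$ with $s/n\in E$ for all $s\in S$, and we can take $m=n+1$.\quad$\Box$

\bigskip
\noindent\textbf{Proof of Lemma \ref{lm_Wiener}.} The function $g:=1-h\bar h/\|h\|^2$ lies in $W$, and $0\leqslant g\leqslant1-3\delta$ for some $\delta>0$. Write $g=P+R$, where $P$ is a finite partial sum, say with $N$ terms, and $\|R\|\leqslant\delta$. Then $\sup|P|\leqslant1-2\delta$. By the multinomial formula, $P^k$ has at most $(k+1)^N$ nonzero coefficients. By \eqref{coef}, each has modulus at most $(1-2\delta)^k$. Therefore
\[
\|g^n\|\leqslant\sum_{k=0}^n\binom nk(k+1)^N(1-2\delta)^k\delta^{n-k}\leqslant(n+1)^N(1-\delta)^n.
\]
So $\sum_{n\geqslant0}g^n$ converges in $W$, and $1/h=\|h\|^{-2}\,\bar h\sum_{n\geqslant0}g^n\in W$.\quad$\Box$

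\bigskip
\noindent\textbf{Proof of Theorem \ref{th_log}.} Put $\psi:=\Ln h$. We have $1/h\in W$ by Lemma~\ref{lm_Wiener}. Take $E$ and $m$ from Lemma~\ref{lm_periods} with $\e:=1/(2\|1/h\|)$.

\textbf{1)} \textit{For every $s\in\R^d$ the function $\Delta_s\psi$ lies in $W$, and its coefficients $a_u(s)$ satisfy}
\begin{equation}\label{bound}
\sum_{u\in G\setminus\{0\}}|a_u(s)|\leqslant m.
\end{equation}
First let $s\in E$. Then $g:=(\Delta_sh)/h$ has $\|g\|\leqslant\frac12$, so $L:=\sum_{n\geqslant1}(-1)^{n-1}g^n/n$ lies in $W$ and $\|L\|\leqslant1$. Since $e^L=1+g=e^{\Delta_s\psi}$, the continuous function $\Delta_s\psi-L$ takes values in $2\pi i\Z$ and is therefore constant. This proves the claim for $s\in E$, with $1$ in place of $m$. Any $s\in\R^d$ equals $s_1+\dots+s_m$ with $s_j\in E$, and
\[
\Delta_s\psi(t)=\sum_{j=1}^m(\Delta_{s_j}\psi)(t+s_1+\dots+s_{j-1}).
\]
Translations preserve the moduli of coefficients, so the claim follows.

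\textbf{2)} \textit{There are numbers $\lambda_u$, $u\in G\setminus\{0\}$, with $a_u(s)=\lambda_u(e_u(s)-1)$ and $\sum_u|\lambda_u|\leqslant m$.}
Comparing coefficients in $\Delta_r\Delta_s\psi=\Delta_s\Delta_r\psi$ gives
\[
a_u(s)\bigl(e_u(r)-1\bigr)=a_u(r)\bigl(e_u(s)-1\bigr),\quad r,s\in\R^d.
\]
For $u\ne0$, fix $r$ with $e_u(r)\ne1$ and put $\lambda_u:=a_u(r)/(e_u(r)-1)$. This gives the formula for $a_u(s)$. As $1-\cos y\leqslant|e^{iy}-1|$, the bound \eqref{bound} shows that for every finite $U\subset G\setminus\{0\}$
\[
\sum_{u\in U}|\lambda_u|\bigl(1-\cos\lng s,u\rng\bigr)\leqslant m,\quad s\in\R^d.
\]
Taking the mean value in $s$, we get $\sum_{u\in U}|\lambda_u|\leqslant m$.

\textbf{3)} \textit{The remainder is linear.} Put $\varphi:=\sum_{u\ne0}\lambda_u(e_u-1)\in W$ and $\ell:=\psi-\varphi$, so that $\ell(0)=0$. By step \textbf{2)}, $\Delta_s\psi$ and $\Delta_s\varphi$ have the same coefficient at every $u\ne0$. Hence $\Delta_s\ell$ is constant, which means that $\ell(t+s)-\ell(t)=\ell(s)$ for all $t$ and $s$. Being continuous and additive, $\ell$ is $\R$-linear. The function $e^\ell=he^{-\varphi}$ lies in $W$, so it is bounded, and thus $\ell(t)=i\lng t,\gamma\rng$ with $\gamma\in\R^d$. Finally, $e_\gamma=e^\ell\in W$ forces $\gamma\in G$.\quad$\Box$

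\bigskip
\noindent\textbf{Proof of Theorem \ref{th_main}.} Note that $f\in W$ and $f(0)=\|f\|=1$.

$(a)\Rightarrow(b)$. A function $\Psi$ of the form \eqref{LK} satisfies
\[
\Psi(r+s)+\Psi(r-s)-2\Psi(r)=-\lng s,Qs\rng-2\int_{\R^d}e^{i\lng r,x\rng}\bigl(1-\cos\lng s,x\rng\bigr)\nu(dx).
\]
The modulus of the right side is at most $\lng s,Qs\rng+2\int(1-\cos\lng s,x\rng)\,\nu(dx)=-2\,\mathrm{Re}\,\Psi(s)$. Let $f=f_1/f_2$ with infinitely divisible $f_1$ and $f_2$. Using $|f|\leqslant1$ and applying this bound to the exponents of $f_1$ and $f_2$, we obtain
\begin{equation}\label{lower}
|f(r+s)|\geqslant|f(r+s)f(r-s)|\geqslant|f(r)|^2\,|f_1(s)f_2(s)|^2,\quad r,s\in\R^d.
\end{equation}
Take $E$ and $S$ from Lemma~\ref{lm_periods} with $h=f$ and $\e=\frac12$. For $r\in E$ we have $|f(r)-1|=|\Delta_rf(0)|\leqslant\frac12$, so $|f(r)|\geqslant\frac12$. Since $\R^d=E+S$, inequality \eqref{lower} gives
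\[
\inf_{t\in\R^d}|f(t)|\geqslant\tfrac14\min_{s\in S}|f_1(s)f_2(s)|^2.
\]
The right side is positive, because $S$ is finite and $f_1$, $f_2$ have no zeros.

$(b)\Rightarrow(c)$. Theorem~\ref{th_log} gives \eqref{repr} with complex $\lambda_u$. Since $\overline{f(-t)}=f(t)$, uniqueness of the continuous logarithm yields $\overline{\Ln f(-t)}=\Ln f(t)$. Thus $\sum_u\bar\lambda_u(e_u-1)=\sum_u\lambda_u(e_u-1)$, and all $\lambda_u$ are real.

$(c)\Rightarrow(a)$. Put $\lambda_u^\pm:=\max\{\pm\lambda_u,0\}$. Then $f=f_1/f_2$, where
\begin{equation}\label{factors}
f_1:=e_\gamma\exp\Bigl\{\sum_u\lambda_u^+(e_u-1)\Bigr\},\qquad f_2:=\exp\Bigl\{\sum_u\lambda_u^-(e_u-1)\Bigr\}.
\end{equation}
These are characteristic functions of compound Poisson laws, the first shifted by $\gamma$, and such laws are infinitely divisible.\quad$\Box$

\bigskip
\noindent\textbf{Proof of Theorem \ref{th_CW}.} \textit{Necessity}. Linear images commute with convolution, so they preserve infinite divisibility. If $f=f_1/f_2$, then $f(\tau c)=f_1(\tau c)/f_2(\tau c)$, so they preserve quasi-infinite divisibility too.

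\textit{Sufficiency}. Let $c$ satisfy \eqref{generic}, and let $F_c$ be quasi-infinitely divisible. The map $u\mapsto\lng c,u\rng$ is an isomorphism of $G$ onto the group generated by the atoms of $F_c$. So Theorem~\ref{th_main}, applied to $F_c$, provides $\gamma\in G$ and absolutely summable real $\lambda_u$ for which \eqref{repr} holds at all points $t=\tau c$, $\tau\in\R$. The difference $g$ of the two sides of \eqref{repr} lies in $W$, and
\[
\sum_{u\in G}\hat g(u)e^{i\tau\lng c,u\rng}=g(\tau c)=0,\quad\tau\in\R.
\]
The frequencies $\lng c,u\rng$ are distinct, so all $\hat g(u)$ vanish. Hence \eqref{repr} holds on $\R^d$, and $F$ is quasi-infinitely divisible.

Suppose, moreover, that $F_c$ is infinitely divisible, with L\'evy measure $\nu_c$. With $f_1$ and $f_2$ from \eqref{factors} we have $f(\tau c)f_2(\tau c)=f_1(\tau c)$. Uniqueness of the measure in \eqref{LK} gives $\nu_c(\{\lng c,u\rng\})+\lambda_u^-=\lambda_u^+$ for every $u\in G\setminus\{0\}$. So all $\lambda_u$ are nonnegative, $f=f_1$, and $F$ is infinitely divisible.\quad$\Box$

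\begin{thebibliography}{99}

\bibitem{AK1} I. A. Alexeev, A. A. Khartov, Spectral representations of characteristic functions of discrete probability laws, \textit{Bernoulli} \textbf{29} (2023), 1392--1409.

\bibitem{AK} I. A. Alexeev, A. A. Khartov, A criterion and a Cram\'er--Wold device for quasi-infinite divisibility for discrete multivariate probability laws, \textit{Electron. J. Probab.} \textbf{28} (2023), 1--17. We refer to the text of arXiv:2210.12313.

\bibitem{BalKr} R. Balan, I. Krishtal, An almost periodic noncommutative Wiener's Lemma, \textit{J. Math. Anal. Appl.} \textbf{370} (2010), 339--349.

\bibitem{BK} D. Berger, M. Kutlu, Quasi-infinite divisibility of a class of distributions with discrete part, arXiv:2204.09651.

\bibitem{BKL} D. Berger, M. Kutlu, A. Lindner, On multivariate quasi-infinitely divisible distributions, in: \textit{A Lifetime of Excursions Through Random Walks and L\'evy Processes}, Birkh\"auser, 2021; arXiv:2101.02544.

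\bibitem{BL} D. Berger, A. Lindner, A Cram\'er--Wold device for infinite divisibility of $\Z^d$-valued distributions, \textit{Bernoulli} \textbf{28} (2022), 1276--1283.

\bibitem{BL2} D. Berger, A. Lindner, Invertible complex measures on Euclidean spaces, arXiv:2506.09012.

\bibitem{GH} W. H. Gottschalk, G. A. Hedlund, \textit{Topological Dynamics}, Amer. Math. Soc., 1955.

\bibitem{Hul} A. Hulanicki, On the spectrum of convolution operators on groups with polynomial growth, \textit{Invent. Math.} \textbf{17} (1972), 135--142.

\bibitem{Kh1} A. A. Khartov, A criterion of quasi-infinite divisibility for discrete laws, \textit{Statist. Probab. Lett.} \textbf{185} (2022), 109436; arXiv:2112.03236.

\bibitem{Kh2} A. A. Khartov, On necessary conditions of rational-infinite divisibility for distributions with non-zero discrete parts, arXiv:2509.07244.

\bibitem{LZ} B. M. Levitan, V. V. Zhikov, \textit{Almost Periodic Functions and Differential Equations}, Cambridge Univ. Press, 1982.

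\bibitem{LPS} A. Lindner, L. Pan, K. Sato, On quasi-infinitely divisible distributions, \textit{Trans. Amer. Math. Soc.} \textbf{370} (2018), 8483--8520.

\bibitem{Newman} D. J. Newman, A simple proof of Wiener's $1/f$ theorem, \textit{Proc. Amer. Math. Soc.} \textbf{48} (1975), 264--265.

\bibitem{Sato} K. Sato, \textit{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge Univ. Press, 1999.

\end{thebibliography}

\end{document}
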